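\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,total={150mm,225mm},top=32mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\f}{\bm f}
\newcommand{\g}{\bm g}
\newcommand{\M}{\bm M}
\newcommand{\lam}{\bm\lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\title{Explicit $p$-Groups with Small Abelian Subgroups\\ from Linearized Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1978, Ol'shanskii proved by counting that some groups of order $p^N$ have no abelian subgroup of order larger than $p^{\sqrt{8N}}$. The exponent is optimal up to a constant factor. We construct groups of this kind in deterministic polynomial time. For $p\geq\sqrt{2N}+4$ they attain Ol'shanskii's bound, and for every prime, including $p=2$, they attain the exponent $(8+o(1))\sqrt N$.

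The groups come from explicit alternating maps $\F_q^n\times\F_q^n\to\F_q^d$, which we build from the generalized operator underlying linearized Reed--Solomon codes. If $q\geq2\lceil n/d\rceil+1$, then the totally isotropic subspaces of these maps have dimension at most
$\min\{\lfloor(2n+d)/(d+2)\rfloor,\;2\lceil n/d\rceil-1\}$.
The first term is the non-constructive bound of Buhler, Gupta and Harris, which is optimal over algebraically closed fields. The second term is strictly smaller for infinitely many parameters. One step of the analysis resembles the interpolation argument that Bartz and Puchinger use to decode interleaved linearized Reed--Solomon codes.
\end{abstract}

\section{Introduction}

A group of order $p^N$ always has an abelian subgroup of order $p^a$ with $a(a+1)/2\geq N$, that is, with $a\geq\sqrt{2N}-\frac12$ (see~\cite[Ch.~III, \S7]{Hu}). Ol'shanskii~\cite{Ol} showed that there are groups in which no abelian subgroup has order larger than $p^{\sqrt{8N}}$. These groups are the counterpart of Ramsey graphs in group theory.

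They are obtained from linear algebra. Let $\omega:\F_q^n\times\F_q^n\to\F_q^d$ be an alternating bilinear map. A subspace $U$ is \emph{totally isotropic} if $\omega(U,U)=0$. We write
\[
 \alpha(\omega):=\max\{\dim U: U\subseteq\F_q^n\text{ is totally isotropic}\}.
\]
For $q=p$, the map $\omega$ defines a group of order $p^{n+d}$ whose abelian subgroups have order at most $p^{\alpha(\omega)+d}$. A random map has $\alpha(\omega)\lesssim2n/d$, and the choice $d\approx\sqrt{2N}$ gives Ol'shanskii's theorem.

As with Ramsey graphs, the counting argument does not exhibit an example. No efficient way of checking a random candidate is known either. This paper addresses the problem of constructing such maps and groups explicitly. We are not aware of any earlier explicit family of groups with exponent $o(N)$.

Our tools come from coding theory. \emph{Linearized Reed--Solomon} (LRS) codes~\cite{MP} evaluate skew polynomials on blocks that belong to distinct conjugacy classes of a finite field. Bartz and Puchinger~\cite{BP} decode \emph{interleaved} LRS codes beyond half the minimum distance. They use the fact that all rows of the error have one support, so that a single matrix, or a single interpolation polynomial, collects the constraints from all rows. A totally isotropic subspace is shared by $d$ bilinear forms in much the same way.

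\subsection{Related Results}

Alperin~\cite{Al} used alternating maps to obtain groups with exponent about $N/3$. The exponent $\sqrt{8N}$ is due to Ol'shanskii~\cite{Ol}. Buhler, Gupta and Harris~\cite{BGH} proved, in characteristic different from two and for $d\geq2$, that there are maps with
\begin{equation}\label{eq:BGH}
 \alpha(\omega)\leq\left\lfloor\frac{2n+d}{d+2}\right\rfloor,
\end{equation}
and that no map over an algebraically closed field does better. Their existence proof is not constructive. Over finite fields, the classical map $(b,c)\mapsto bc^q-b^qc$ on $\F_{q^d}$ (cf.~\cite{DG}) has $n=d$ and $\alpha=1$, which is below~\eqref{eq:BGH} for $d\geq4$.

Pyber~\cite{Py} showed that Ol'shanskii's groups are extremal among all finite groups, up to the constant in the exponent. Alternating maps with small isotropic subspaces are also used in~\cite{HPPS}, and Eberhard and Sabatini~\cite{ES} obtain further extremal $p$-groups by the probabilistic method. The analogy between totally isotropic subspaces and independent sets in graphs is developed in~\cite{BCGQS,Qi}.

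The closest explicit constructions are those of subspace designs~\cite{GK} and dimension expanders~\cite{FG,GRX}. In particular, Guruswami, Resch and Xing~\cite{GRX} also start from a rank-metric decoder. Their maps are not alternating. The optimal expansion of general tuples of matrices is determined, non-constructively, in~\cite{Re,JR}.

\subsection{Our Techniques \& Contributions}

In Section~\ref{sec:maps} we define an alternating map with values in $\F_{q^d}$ on a space of polynomials over $\F_{q^d}$. An automorphism $\sigma$ acts on the coefficient of $x^a$ as the generalized operator of the $a$-th block of an LRS code. The map applies $(1-\sigma)^{-1}$ to a twisted product of its arguments and evaluates the result at $x=1$.

To every subspace $U$ we attach one polynomial matrix, which is loosely analogous to the Loidreau--Overbeck-like matrix of~\cite{BP}. An interpolation argument shows that its determinant is nonzero. If $U$ is totally isotropic and $\dim U=u$, then the determinant has $u(u-1)$ nonzero roots, counted with multiplicity. Its degree allows at most $2u(n-u)/d$ such roots. This gives~\eqref{eq:BGH}, and a closer look at the degree gives more (Theorem~\ref{thm:main}). For $p\geq\sqrt{2N}+4$ we obtain explicit groups that meet Ol'shanskii's bound (Theorem~\ref{thm:large}).

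In Section~\ref{sec:descent} we descend from an extension field to an arbitrary prime field. This yields the optimal order of magnitude $\sqrt N$ for every $p$ (Theorem~\ref{thm:all}). For small primes we do not reach Ol'shanskii's constant: we get $8$ in place of $\sqrt8$.

Several ingredients are borrowed.
\begin{itemize}
\item Comparing the degree of a Wronskian with its local vanishing orders is the classical Pl\"ucker formula (see~\cite{EH}). We follow its folded version in~\cite{FS,FSS,GK}, and the count at both $0$ and $\infty$ is that of~\cite{FSS}.
\item Determinants whose entries are antiderivatives of products are familiar from soliton theory~\cite{Hi}.
\item The interpolation argument follows the decoder in~\cite{WZ}. It resembles the one in~\cite{BP} and uses the generalized Moore matrices recalled there.
\item Restricting the coefficients of a polynomial to a subspace design is an idea of Guruswami and Xing~\cite{GX}.
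\end{itemize}
Table~\ref{tab:overview} compares the old and new bounds.

\begin{table}[ht]
\caption{Upper bounds on $\alpha(\omega)$ for maps $\F_q^n\times\F_q^n\to\F_q^d$, and on $\log_p|A|$ for abelian subgroups $A$ of groups of order $p^N$.}\label{tab:overview}
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|c|l}
Object & Condition & Bound & Explicit & Reference\\\hline\hline
maps & $q$ odd, $d\geq2$ & $\lfloor\frac{2n+d}{d+2}\rfloor$ & no & \cite{BGH}\\\hline
maps & $q\geq2\lceil\frac nd\rceil+1$ & $\min\{\lfloor\frac{2n+d}{d+2}\rfloor,\,2\lceil\frac nd\rceil-1\}$ & yes & Thm.~\ref{thm:main}\\\hline\hline
groups & every $p$ & $\sqrt{8N}$ & no & \cite{Ol}\\\hline
groups & $p\geq\sqrt{2N}+4$, $N\geq18$ & $\sqrt{8N}-2$ & yes & Thm.~\ref{thm:large}\\\hline
groups & every $p$ & $(8+o(1))\sqrt N$ & yes & Thm.~\ref{thm:all}
\end{tabular}
\end{table}

\section{Preliminaries}

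\subsection{Notation}

Throughout, $q$ is a power of the prime $p$. We put $\LL:=\F_{q^d}$, write $\sigma(b)=b^q$ for $b\in\LL$, and denote the norm from $\LL$ to $\F_q$ by $\Nm$. Vectors are columns, and automorphisms act on vectors and matrices entrywise. For vectors $\bm a,\bm b$ we put $\bm a\wedge\bm b:=\bm a\bm b^\top-\bm b\bm a^\top$. The smallest exponent occurring in a nonzero polynomial $f$ is $\ord f$. Thus $f$ has at most $\deg f-\ord f$ nonzero roots, counted with multiplicity.

A square matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. We use two standard facts, which hold in every characteristic. An alternating matrix has even rank. If a square polynomial matrix has corank at least $c$ at a point $\theta$, then $(x-\theta)^c$ divides its determinant.

\subsection{Alternating Maps and $p$-Groups}

Let $\omega:\F_p^n\times\F_p^n\to\F_p^d$ be alternating, and put $B(v,w):=\sum_{i<j}v_iw_j\,\omega(e_i,e_j)$, where $e_1,\dots,e_n$ is the standard basis. Then $B(v,w)-B(w,v)=\omega(v,w)$. Define $G_\omega$ to be the set $\F_p^n\times\F_p^d$ with the product
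\[
 (v,a)(w,b):=(v+w,\;a+b+B(v,w)).
\]
The following correspondence is well known (see~\cite{Al,Ol}).

\begin{lemma}[Groups from Alternating Maps]\label{lem:group}
$G_\omega$ is a group of order $p^{n+d}$ and nilpotency class at most two. Its abelian subgroups have order at most $p^{\alpha(\omega)+d}$.
\end{lemma}

\begin{proof}
Since $B$ is bilinear, $G_\omega$ is a central extension of $\F_p^n$ by $\F_p^d$. The elements $(v,a)$ and $(w,b)$ commute exactly when $\omega(v,w)=0$. Hence an abelian subgroup projects onto a totally isotropic subspace of $\F_p^n$. The kernel of this projection has order at most $p^d$.
\end{proof}

\subsection{Skew Polynomials and Linearized Reed--Solomon Codes}

For $a\in\LL^*$, the \emph{generalized operator} is the $\F_q$-linear map $\mathcal D_a(b):=\sigma(b)a$ on $\LL$. The \emph{conjugates} of $a$ are the elements $\sigma(c)ac^{-1}$ with $c\in\LL^*$. They all have the same norm as $a$. The matrices in the next statement are the square generator matrices of LRS codes.

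\begin{proposition}[Generalized Moore Matrices, {\cite{LamLeroy,MP}}; see {\cite[Prop.~2]{BP}}]\label{prop:moore}
Let $a_1,\dots,a_u\in\LL^*$ be such that any two are equal or non-conjugate. Let $c_1,\dots,c_u\in\LL$ be such that, for each $a$, the $c_i$ with $a_i=a$ are linearly independent over $\F_q$. Then the matrix $\big(\mathcal D_{a_i}^t(c_i)\big)_{1\leq i\leq u,\;0\leq t<u}$ is invertible.
\end{proposition}

We call $\gamma\in\LL^*$ \emph{admissible} if $\LL=\F_q(\gamma)$ and $\nu:=\Nm(\gamma)$ generates $\F_q^*$. Every primitive element of $\LL$ is admissible. We fix an admissible $\gamma$ and extend $\sigma$ to an automorphism of $\KK:=\LL(x)$ by $\sigma(x):=\gamma x$. For $b\in\LL$ and $a\geq0$ we then have
\begin{equation}\label{eq:action}
 \sigma(bx^a)=\mathcal D_{\gamma^a}(b)\,x^a
 \qquad\text{and}\qquad
 \sigma^d(bx^a)=\nu^a\,bx^a.
\end{equation}
So the spaces $\LL x^a$ with $0\leq a\leq q-2$ behave like the blocks of an LRS code.

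For $\f\in\KK^u$ and $t\in\mathbb Z$ we write $\f_t:=\sigma^t(\f)$, and similarly $x_t:=\sigma^t(x)$. The \emph{Moore matrix} of $\f$ has the columns $\f_0,\dots,\f_{u-1}$.

\begin{lemma}[Moore Matrices of Polynomials]\label{lem:moore}
If the entries of $\f\in\LL[x]^u$ have degree at most $q-2$ and are linearly independent over $\F_q$, then the Moore matrix of $\f$ is invertible over $\KK$.
\end{lemma}

\begin{proof}
A change of basis over $\F_q$ multiplies the determinant by a nonzero constant. We may therefore assume that the entries have leading terms $c_ix^{a_i}$, where the $c_i$ belonging to the same exponent are linearly independent over $\F_q$. By~\eqref{eq:action}, the coefficient of $x^{a_1+\dots+a_u}$ in the determinant is $\det\big(\mathcal D^t_{\gamma^{a_i}}(c_i)\big)$. The elements $\gamma^0,\dots,\gamma^{q-2}$ have distinct norms, so Proposition~\ref{prop:moore} applies.
\end{proof}

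We also use the ring $\KK[[Z;\sigma]]$ of skew power series, in which $Zc=\sigma(c)Z$ for $c\in\KK$. It has no zero divisors, as one sees from the lowest-order terms.

\subsection{Cost Model}

A map over $\F_q$ is \emph{explicit} if a deterministic algorithm writes down its $d$ matrices in time polynomial in $q$, $n$ and $d$. A group $G_\omega$ of order $p^N$ is explicit if $\omega$ is, so the time is polynomial in $p$ and $N$.

Shoup~\cite{Sh90,Sh92} gave deterministic algorithms that, in time polynomial in $p$ and $j$, construct the field $\F_{p^j}$ and list a subset of it that contains a primitive element. Admissibility can be tested in time polynomial in $q$ and $d$. Hence an admissible $\gamma$ can be found within the allowed time.

\section{Alternating Maps from Linearized Reed--Solomon Codes}\label{sec:maps}

We first define the maps. We then bound their totally isotropic subspaces, compare the bound with~\eqref{eq:BGH}, and apply it to groups.

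\subsection{The Construction}

Let $n,d\geq1$ and $k:=\lceil n/d\rceil$, and assume that $q\geq2k+1$. Then
\begin{equation}\label{eq:nu}
 \nu^a\neq1\qquad\text{for }1\leq a\leq2k-1.
\end{equation}
By~\eqref{eq:action} and~\eqref{eq:nu}, the map $1-\sigma$ is invertible on $\bigoplus_{a=1}^{2k-1}\LL x^a$. Its inverse $S$ is $\F_q$-linear, preserves each summand, and is given by
\[
 S(bx^a)=\frac{x^a}{1-\nu^a}\sum_{t=0}^{d-1}\mathcal D_{\gamma^a}^t(b).
\]

\begin{definition}[Alternating LRS Map]\label{def:map}
Let $V\subseteq\LL[x]$ be the $\F_q$-space with basis
\[
 v_i:=\gamma^{\,i\bmod d}\,x^{\lfloor i/d\rfloor},\qquad 0\leq i<n.
\]
We define $\omega:V\times V\to\LL$ by
\[
 \omega(f,g):=S\Big(x\big(f\,\sigma(g)-\sigma(f)\,g\big)\Big)\Big|_{x=1}.
\]
\end{definition}

The elements of $V$ have degree less than $k$, so the argument of $S$ lies in its domain. The map $\omega$ is $\F_q$-bilinear and alternating. After identifying $V$ with $\F_q^n$ and $\LL$ with $\F_q^d$, it is explicit.

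\subsection{A Loidreau--Overbeck-like Matrix for Isotropic Subspaces}

The aim of this subsection is the following theorem. For $0\leq u\leq n$ put
\[
 \beta(u):=\sum_{i=0}^{u-1}\left(\left\lfloor\frac{n-u+i}{d}\right\rfloor-\left\lfloor\frac id\right\rfloor\right).
\]

\begin{theorem}[Isotropic Subspaces of the LRS Map]\label{thm:main}
Let $q\geq2\lceil n/d\rceil+1$, and let $\omega$ be the explicit map of Definition~\ref{def:map}. If $V$ has a totally isotropic subspace of dimension $u$, then $\binom u2\leq\beta(u)$. In particular,
\[
 \alpha(\omega)\leq\min\left\{\left\lfloor\frac{2n+d}{d+2}\right\rfloor,\;2\left\lceil\frac nd\right\rceil-1\right\}.
\]
\end{theorem}

Let $U\subseteq V$ be any subspace of dimension $u\geq2$, and let the entries of $\f$ form a basis of $U$. Applying $S$ entrywise, we define the alternating matrix
\[
 \M:=S(x\,\f_0\wedge\f_1)\in\LL[x]^{u\times u}.
\]
Its value $\M(1)$ is the Gram matrix of $\omega$ on $U$. By the definition of $S$, it satisfies the difference equation
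\begin{equation}\label{eq:diff}
 \M-\sigma(\M)=x_0\,\f_0\wed{}\f_1 .
\end{equation}
An alternating matrix of odd size is singular, so we add a border in that case:
\[
 \bm L:=\M\quad\text{for even }u,\qquad
 \bm L:=\begin{pmatrix}\M&\f_0\\-\f_0^\top&0\end{pmatrix}\quad\text{for odd }u.
\]
Put $\Delta:=\det\bm L\in\LL[x]$. Replacing $\f$ by $\bm T\f$ with $\bm T\in\mathrm{GL}_u(\F_q)$ multiplies $\Delta$ by $(\det\bm T)^2$.

We first show that $\Delta\neq0$. This rests on the following lemma, whose proof consists of an interpolation step and a root count.

\begin{lemma}[Solutions of a Rank-One Difference Equation]\label{lem:interp}
Let $\f,\g\in\KK^u$ have invertible Moore matrices. Then every $\bm X\in\KK^{u\times u}$ with $\bm X-\sigma(\bm X)=\f\g^\top$ is invertible.
\end{lemma}

\begin{lemma}[Nonvanishing]\label{lem:nonzero}
For every $U$ we have $\Delta\neq0$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:A}. Next we bound the number of roots of $\Delta$ from above and from below.

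\begin{lemma}[Degree Bound]\label{lem:degree}
For every $U$ we have $\deg\Delta-\ord\Delta\leq2\beta(u)$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_u$ be the entries of $\f$. Both $\sigma$ and $S$ preserve exponents. Hence all exponents in the entry $(i,j)$ of $\M$ lie between $\ord f_i+\ord f_j+1$ and $\deg f_i+\deg f_j+1$. A nonzero term in the Leibniz expansion of $\Delta$ contains $u':=2\lfloor u/2\rfloor$ entries of $\M$. For odd $u$ it also contains one entry from the last row and one from the last column. Therefore
\[
 \deg\Delta\leq2\sum_i\deg f_i+u',\qquad \ord\Delta\geq2\sum_i\ord f_i+u'.
\]
These inequalities hold for every basis of $U$, and their left-hand sides do not depend on the basis.

Expand the elements of $U$ in $v_0,\dots,v_{n-1}$. By Gaussian elimination there is a basis whose elements have pairwise distinct largest indices. For this basis, $\sum_i\deg f_i\leq\sum_{i=0}^{u-1}\lfloor(n-u+i)/d\rfloor$. There is also a basis whose elements have pairwise distinct smallest indices. For that one, $\sum_i\ord f_i\geq\sum_{i=0}^{u-1}\lfloor i/d\rfloor$. Subtracting the two resulting bounds proves the lemma.
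\end{proof}

\begin{lemma}[Roots of the Determinant]\label{lem:roots}
If $U$ is totally isotropic, then $\Delta$ has at least $u(u-1)$ nonzero roots, counted with multiplicity.
\end{lemma}

\begin{proof}
Each $x_t$ is a nonzero constant multiple of $x$. Let $\theta_t\in\LL^*$ be the point at which $x_t$ takes the value $1$. For $f=\sum_a c_ax^a$ we have $\sigma^t(f)=\sum_a\sigma^t(c_a)x_t^a$, and therefore
\begin{equation}\label{eq:eval}
 \sigma^t(f)(\theta_t)=\sigma^t(f(1)).
\end{equation}

We claim that the points $\theta_t$ with $|t|\leq u-2$ are distinct. If $\theta_t=\theta_{t'}$, then $\sigma^j(x)=x$ for $j=t-t'$. Then $\sigma^j$ also fixes $\gamma=\sigma(x)/x$, so $d$ divides $j$. Now~\eqref{eq:action} gives $\nu^{j/d}=1$, so $d(q-1)$ divides $j$. Since $d(q-1)\geq2kd\geq2u$, it follows that $j=0$.

As $U$ is totally isotropic, we have $\M(1)=\bm0$. By~\eqref{eq:eval}, the matrix $\sigma^t(\M)$ vanishes at $\theta_t$. Summing shifted copies of~\eqref{eq:diff} gives
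\[
 \M-\sigma^t(\M)=
 \begin{cases}
 \phantom{-}\sum_{0\leq i<t}x_i\,\f_i\wedge\f_{i+1}&\text{if }t\geq0,\\[2pt]
 -\sum_{t\leq i<0}x_i\,\f_i\wedge\f_{i+1}&\text{if }t<0.
 \end{cases}
\]
Hence $\M(\theta_t)=\bm\Phi\bm J\bm\Phi^\top$, where the columns of $\bm\Phi$ are the $|t|+1$ vectors $\f_i(\theta_t)$ with $i$ between $0$ and $t$, and $\bm J$ is alternating of size $|t|+1$. For even $u$, the rank of $\bm L(\theta_t)$ is thus at most $2\lfloor(|t|+1)/2\rfloor$.

For odd $u$, the border $\f_0(\theta_t)$ is a column of $\bm\Phi$. So $\bm L(\theta_t)$ factors in the same way through an alternating matrix of size $|t|+2$. It has size $u+1$ and rank at most $2\lfloor(|t|+2)/2\rfloor$.

In both cases the corank of $\bm L(\theta_t)$ is at least $2\lfloor(u-|t|)/2\rfloor$. The multiplicities of the roots $\theta_t$ of $\Delta$ therefore add up to at least
\[
 \sum_{|t|\leq u-2}2\left\lfloor\frac{u-|t|}2\right\rfloor
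 =2\sum_{j=1}^u\left(\left\lfloor\frac j2\right\rfloor+\left\lfloor\frac{j-1}2\right\rfloor\right)
 =u(u-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $u\leq1$ are trivial. For $u\geq2$, Lemmas~\ref{lem:nonzero},~\ref{lem:degree} and~\ref{lem:roots} give $u(u-1)\leq2\beta(u)$.

Each summand of $\beta(u)$ is at most $\lfloor(n-1)/d\rfloor=k-1$. Hence $u\leq2k-1$. Furthermore,
\[
 d\,\beta(u)=u(n-u)-\sum_{i=0}^{u-1}\big((n-u+i)\bmod d\big)+\sum_{i=0}^{u-1}(i\bmod d).
\]
Any $u$ consecutive integers consist of $\lfloor u/d\rfloor$ full periods and $u\bmod d$ further numbers with distinct residues. The sum of their residues is therefore smallest when they start at $0$. So $d\,\beta(u)\leq u(n-u)$, which gives $d(u-1)\leq2(n-u)$, that is, $u\leq(2n+d)/(d+2)$.
\end{proof}

\begin{example}[A Small LRS Map]
Let $q=5$, $d=2$, $n=4$ and $\gamma^2=3$. Then $\sigma(\gamma)=-\gamma$ and $\nu=2$. The basis of $V$ is $1,\gamma,x,\gamma x$. For its first two elements we find
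\[
 x\big(1\cdot\sigma(\gamma)-\sigma(1)\cdot\gamma\big)=3\gamma x,\qquad S(3\gamma x)=(4+2\gamma)x,
\]
so $\omega(1,\gamma)=4+2\gamma$. The full Gram matrix is
\[
 \begin{pmatrix}0&4&3&4\\1&0&1&1\\2&4&0&3\\1&4&2&0\end{pmatrix}
 +\gamma\begin{pmatrix}0&2&4&1\\3&0&4&3\\1&1&0&4\\4&2&1&0\end{pmatrix}.
\]
Theorem~\ref{thm:main} gives $\alpha(\omega)\leq2$. Here this can be checked directly, since the first matrix has Pfaffian $3\neq0$.
\end{example}

\subsection{Comparison to Previous Work}

Theorem~\ref{thm:main} attains~\eqref{eq:BGH} explicitly, also in characteristic two. It is strictly better than~\eqref{eq:BGH} whenever
\[
 kd-\tfrac d2+2k\;\leq\; n\;\leq\; kd.
\]
For fixed $k$ and large $d$, this covers about half of the values $n$ with $\lceil n/d\rceil=k$. For example, $q=5$, $d=8$ and $n=16$ give $\alpha(\omega)\leq3$. By~\cite{BGH}, every map of this format over $\overline{\F}_5$ has a totally isotropic subspace of dimension $4$.

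The improvement is thus an arithmetic effect. It comes from the fact that $d$ basis vectors of $V$ share each exponent, which lowers the degree of $\Delta$. For $n=d$, our map is the classical map $bc^q-b^qc$ followed by a linear bijection of $\LL$.

\subsection{Applications to $p$-Groups}

\begin{theorem}[Explicit Groups for Large Primes]\label{thm:large}
Let $N\geq18$, and let $p\geq\sqrt{2N}+4$ be a prime. There is an explicit group of order $p^N$ whose abelian subgroups have order at most $p^{\sqrt{8N}-2}$.
\end{theorem}

\begin{proof}
Put $D:=\lceil\sqrt{2N+2}\rceil$, $d:=D-2$ and $n:=N-d$. With $y:=\sqrt{2N}\geq6$ we have
\[
 2\left\lceil\frac nd\right\rceil+1<\frac{2N}d+1\leq\frac{y^2}{y-2}+1\leq y+4\leq p.
\]
So Theorem~\ref{thm:main} applies with $q=p$. It gives
\[
 \alpha(\omega)+d\leq\frac{2N+2}D+D-3=\sqrt{8N+8}-3+\frac{(D-\sqrt{2N+2})^2}{D}.
\]
The last term is at most $\frac16$, and $\sqrt{8N+8}\leq\sqrt{8N}+\frac13$. Hence $\alpha(\omega)+d\leq\sqrt{8N}-2$, and Lemma~\ref{lem:group} completes the proof.
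\end{proof}

\section{Descent to Small Prime Fields}\label{sec:descent}

For small $p$, one could apply Theorem~\ref{thm:main} over $\F_q$ with $q=p^e$ and regard the result as a map over $\F_p$. This loses a factor $\sqrt e$ in the exponent, because totally isotropic subspaces can be $\F_q$-linear. We avoid the loss as follows. We lift the map to $\F_p[z]$. We then restrict it to a space of polynomial vectors in which every small subspace has large rank over $\F_p(z)$.

\begin{theorem}[Explicit Groups for All Primes]\label{thm:all}
For every $\varepsilon>0$ there is an $N_0$ such that the following holds for all primes $p$ and all $N\geq N_0$. There is an explicit group of order $p^N$ whose abelian subgroups have order at most $p^{(8+\varepsilon)\sqrt N}$.
\end{theorem}

The theorem is a special case of the next statement, which we prove in Appendix~\ref{app:B}.

\begin{proposition}[Descent]\label{prop:descent}
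Let $q=p^e$, let $h,s\geq1$ and $\kappa\geq2$ be integers, and put $k:=\lceil2eh/s\rceil$. Assume that $q>\kappa h$ and $q\geq2k+1$. In time polynomial in $q$ and $s$ one can construct an alternating map
\[
 \F_p^{\kappa eh}\times\F_p^{\kappa eh}\to\F_p^{s(2\kappa+e)}
\]
such that every totally isotropic subspace of dimension $u\leq h$ satisfies
\begin{equation}\label{eq:descent}
 u(h-u+1)\leq2h(2k-1).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $e$ be minimal with $q:=p^e\geq2N$. Then $q<2Np$ and $e\leq\log_2N+2$. Choose
\[
 \kappa:=\lceil N^{1/4}\rceil,\qquad h:=\left\lceil\frac N{\kappa e}\right\rceil,\qquad s:=\left\lceil\frac{2\sqrt N}\kappa\right\rceil.
\]
As $N\to\infty$ we have, uniformly in $p$,
\[
 d:=s(2\kappa+e)=(4+o(1))\sqrt N,\qquad k=(1+o(1))\sqrt N,\qquad h\geq N^{3/4-o(1)}.
\]
Also $\kappa h\leq N+\kappa$. So the hypotheses of Proposition~\ref{prop:descent} hold for large $N$.

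Let $u:=\lceil(4+\varepsilon/2)\sqrt N\rceil$, so that $u=o(h)$. The left-hand side of~\eqref{eq:descent} is $(4+\varepsilon/2+o(1))h\sqrt N$, and the right-hand side is $(4+o(1))h\sqrt N$. Hence, for large $N$, there is no totally isotropic subspace of dimension $u$, and therefore none of larger dimension.

Since $\kappa eh\geq N$, we can restrict the map to a subspace of dimension $N-d$. Lemma~\ref{lem:group} now gives a group of order $p^N$ whose abelian subgroups have order at most $p^{u+d}$. Finally, $u+d\leq(8+\varepsilon)\sqrt N$ for large $N$.
\end{proof}

\section{Conclusion}

\subsection{Summary}

We gave explicit alternating maps that meet the bound of Buhler, Gupta and Harris over every finite field with more than $2\lceil n/d\rceil$ elements, and that improve on it for infinitely many parameters. They yield explicit groups of order $p^N$ whose abelian subgroups have order $p^{O(\sqrt N)}$, for every prime $p$. This is optimal up to the constant, and for $p\geq\sqrt{2N}+4$ the constant is Ol'shanskii's.

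\subsection{Remarks on Generality}

The argument also controls subspaces that are not totally isotropic. Suppose that the Gram matrix $\M(1)$ has rank $\rho$ over $\LL$. Then $\sigma^t(\M)$ has rank $\rho$ at $\theta_t$, so each corank in the proof of Lemma~\ref{lem:roots} drops by at most $\rho$. As $\rho$ is even, we obtain $\binom{u-\rho}2\leq\beta(u)$ for every subspace of dimension $u$.

The groups $G_\omega$ have exponent $p$ when $p$ is odd, because $(v,a)^p=(0,\binom p2B(v,v))$. The same maps define two-step nilpotent Lie algebras whose abelian subalgebras have dimension at most $\alpha(\omega)+d$.

\subsection{Outlook \& Future Work}

The main question left open is whether the constant $\sqrt8$ can be reached explicitly for a fixed prime. Our sharp construction needs about $2n/d$ conjugacy classes, and $\F_{q^d}$ has only $q-1$ nontrivial ones.

It is also unclear how far arithmetic can improve on~\eqref{eq:BGH}. A greedy choice of vectors shows that $\alpha(\omega)\geq n/(d+1)$ over every field, and our improvement on~\eqref{eq:BGH} is only additive. An improvement by a constant factor for $d$ of order $\sqrt n$ would lower Ol'shanskii's constant.

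\appendix

\section{Proofs from Section~\ref{sec:maps}}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:interp}}

Let $\lam\in\KK^u$ satisfy $\bm X\lam=\bm0$. Put $r_t:=\g_t^\top\lam$ and $R:=\sum_{t\geq0}r_tZ^t\in\KK[[Z;\sigma]]$. Iterating the difference equation gives $\bm X=\sum_{t<j}\f_t\g_t^\top+\sigma^j(\bm X)$. Hence
\begin{equation}\label{eq:tele}
 \sum_{t=0}^{j-1}r_t\f_t+\sigma^j(\bm X)\lam=\bm0\qquad\text{for all }j\geq0.
\end{equation}

\emph{Interpolation step.} The $u+1$ vectors $\lam,\sigma(\lam),\dots,\sigma^u(\lam)$ are linearly dependent over $\KK$. So there is a nonzero skew polynomial $Q=\sum_{i=0}^uQ_iZ^i$ with
\begin{equation}\label{eq:Q}
 \sum_{i=0}^uQ_i\,\sigma^i(\lam)=\bm0.
\end{equation}
The coefficients of $P:=QR$ are
\[
 P_t=\sum_{i=0}^{\min\{t,u\}}Q_i\,\sigma^i(r_{t-i})=\g_t^\top\sum_{i=0}^{\min\{t,u\}}Q_i\,\sigma^i(\lam).
\]
By~\eqref{eq:Q}, $P_t=0$ for $t\geq u$. Thus $P$ is a skew polynomial of degree less than $u$.

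\emph{Root count.} For $i=0,\dots,u$, take~\eqref{eq:tele} with $j=u-i$, apply $\sigma^i$ and multiply by $Q_i$. Adding these equations gives
\[
 \sum_{t=0}^{u-1}P_t\f_t+\sigma^u(\bm X)\sum_{i=0}^uQ_i\,\sigma^i(\lam)=\bm0.
\]
The second sum vanishes by~\eqref{eq:Q}. So $P$ annihilates all $u$ entries of $\f$. Since the Moore matrix of $\f$ is invertible, $P=0$.

As $\KK[[Z;\sigma]]$ has no zero divisors and $Q\neq0$, we get $R=0$. In particular $\g_t^\top\lam=0$ for $0\leq t<u$. Since the Moore matrix of $\g$ is invertible, $\lam=\bm0$. \qed

\subsection{Proof of Lemma~\ref{lem:nonzero}}

Put
\[
 \bm X:=\M-x_{-1}\f_0\f_{-1}^\top,\qquad \g:=x_0\f_1-x_{-1}\f_{-1}.
\]
Using~\eqref{eq:diff} we compute
\[
 \bm X-\sigma(\bm X)=x_0\f_0\f_1^\top-x_0\f_1\f_0^\top-x_{-1}\f_0\f_{-1}^\top+x_0\f_1\f_0^\top=\f_0\,\g^\top.
\]

The vector $\g$ arises from $\f$ by applying the $\F_q$-linear map $T(f):=x\sigma(f)-\sigma^{-1}(xf)$ to each entry. This map sends $\LL x^a$ into $\LL x^{a+1}$. Suppose that $T(bx^a)=0$ with $b\neq0$ and $0\leq a<k$. Then $\sigma(b)\gamma^a=\sigma^{-1}(b\gamma^{-a-1})$. Taking norms gives $\nu^{2a+1}=1$, contrary to~\eqref{eq:nu}. Hence $T$ is injective on $V$, and the entries of $\g$ are linearly independent over $\F_q$.

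The entries of $\f$ and $\g$ have degree at most $k\leq q-2$. By Lemma~\ref{lem:moore} both vectors have invertible Moore matrices, and by Lemma~\ref{lem:interp} the matrix $\bm X$ is invertible. Two consequences follow:
\begin{enumerate}
\item The rank of $\M$ over $\KK$ is at least $u-1$.
\item Every nonzero $\lam$ with $\M\lam=\bm0$ satisfies $\f_{-1}^\top\lam\neq0$.
\end{enumerate}

If $u$ is even, then $\M$ is invertible, because its rank is even. So $\Delta\neq0$.

If $u$ is odd, then the kernel of $\M$ is spanned by a single vector $\lam$. The kernel of $\sigma(\M)$ is spanned by $\lam':=\sigma(\lam)$, and $\f_0^\top\lam'\neq0$ by the second consequence. Let $(\bm\mu^\top,c)^\top$ lie in the kernel of $\bm L$, so that $\f_0^\top\bm\mu=0$ and $\M\bm\mu+c\f_0=\bm0$. By~\eqref{eq:diff},
\[
 \sigma(\M)\bm\mu+c'\f_0=\bm0,\qquad\text{where }c':=c+x\,\f_1^\top\bm\mu.
\]
Since $\sigma(\M)$ is alternating, $\lam'^\top\sigma(\M)=\bm0$. Multiplying the last equation by $\lam'^\top$ thus gives $c'=0$. So $\bm\mu$ is a multiple of $\lam'$. As $\f_0^\top\bm\mu=0$, we get $\bm\mu=\bm0$, and then $c=0$. Hence $\bm L$ is invertible. \qed

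\section{Proofs and Statements from Section~\ref{sec:descent}}\label{app:B}

\subsection{A Subspace Design over the Prime Field}

Let $q=p^e$, $h$ and $\kappa$ be as in Proposition~\ref{prop:descent}, and let $\xi$ be a primitive element of $\F_q$. Let $E$ be the space of polynomials in $\F_q[y]$ of degree less than $2h$. For $0\leq a<\kappa$ put
\[
 H_a:=\{g\in E: g(\xi^j)=0\text{ for }ah\leq j<(a+1)h\}.
\]
Since $\kappa h\leq q-1$, these evaluation points are distinct. Over $\F_p$, the space $E$ has dimension $2eh$ and each $H_a$ has dimension $eh$. The $H_a$ form the subspace design of Guruswami and Kopparty~\cite{GK}. We need its defining property for subspaces that are only $\F_p$-linear.

\begin{lemma}[Subspace Design]\label{lem:design}
Every $\F_p$-subspace $W\subseteq E$ of dimension $w\leq h$ satisfies
\[
 \sum_{a=0}^{\kappa-1}\dim_{\F_p}(H_a\cap W)\leq\frac{2hw}{h-w+1}.
\]
\end{lemma}

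\begin{proof}
We first recall the argument of~\cite{GK} for an $\F_q$-subspace $W'$ with basis $g_1,\dots,g_r$, where $1\leq r\leq h$. The polynomial $\det\big(g_i(\xi^jy)\big)_{1\leq i\leq r,\;0\leq j<r}$ has degree less than $2hr$. It is nonzero by Lemma~\ref{lem:moore} with $d=1$, since $2h-1\leq q-2$. At each of the $h-r+1$ points $\xi^{ah},\dots,\xi^{ah+h-r}$, the matrix has corank at least $\dim_{\F_q}(H_a\cap W')$. Hence
\begin{equation}\label{eq:GK}
 \sum_a\dim_{\F_q}(H_a\cap W')\leq\frac{2hr}{h-r+1}.
\end{equation}
This holds for every choice of the primitive element $\xi$, and trivially for $r=0$.

For $g\in E$, let $g^{(i)}$ be obtained by raising all coefficients of $g$ to the power $p^i$. The map
\[
 E\otimes_{\F_p}\F_q\to E^e,\qquad g\otimes c\mapsto\big(c\,g^{(i)}\big)_{0\leq i<e}
\]
is an isomorphism of $\F_q$-spaces. It sends $H_a\otimes\F_q$ into $\bigoplus_iH_a^{(i)}$, where $H_a^{(i)}$ is defined like $H_a$ with the primitive element $\xi^{p^i}$ in place of $\xi$.

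Let $\overline W$ be the image of $W\otimes\F_q$. Let $W_i\subseteq E$ consist of the $i$-th components of those elements of $\overline W$ whose components $0,\dots,i-1$ vanish. Then $\sum_i\dim_{\F_q}W_i=w$. Filtering $\overline W\cap\bigoplus_iH_a^{(i)}$ in the same way gives
\[
 \dim_{\F_p}(H_a\cap W)\leq\sum_i\dim_{\F_q}\big(H_a^{(i)}\cap W_i\big).
\]
Now sum over $a$ and apply~\eqref{eq:GK} to each $W_i$, using $\dim_{\F_q}W_i\leq w$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:descent}}

Put $m:=2eh$, so that $k=\lceil m/s\rceil$. Theorem~\ref{thm:main} provides alternating matrices $\bm A_1,\dots,\bm A_s\in\F_q^{m\times m}$ whose common totally isotropic subspaces have dimension at most $2k-1$ over $\F_q$. Write $\F_q=\F_p[z]/(\pi)$ with $\pi$ irreducible of degree $e$. Lift the entries above the diagonal to polynomials of degree less than $e$. This gives alternating matrices $\widetilde{\bm A}_j$ over $\F_p[z]$ that reduce to $\bm A_j$ modulo $\pi$.

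Identify $E$ with $\F_p^m$, and define
\[
 V':=\Big\{\sum_{a=0}^{\kappa-1}\bm v_az^a:\bm v_a\in H_a\Big\}\subseteq\F_p[z]^m,
 \qquad
 \omega'(\bm v,\bm w):=\big(\bm v^\top\widetilde{\bm A}_j\bm w\big)_{1\leq j\leq s}.
\]
The space $V'$ has dimension $\kappa eh$ over $\F_p$. The map $\omega'$ is alternating, and its values are $s$-tuples of polynomials of degree less than $2\kappa+e$. All of this can be computed within the stated time.

Let $U\subseteq V'$ be totally isotropic of dimension $u\leq h$. Let $U_a\subseteq H_a$ be the space of coefficients of $z^a$ in those elements of $U$ that have degree at most $a$. Then $\sum_a\dim U_a=u$. Put $W:=\sum_aU_a$ and $w:=\dim W\leq u$. Lemma~\ref{lem:design} gives
\begin{equation}\label{eq:uw}
 u\leq\sum_a\dim(H_a\cap W)\leq\frac{2hw}{h-u+1}.
\end{equation}

Choose $w$ elements of $U$ whose leading coefficients form a basis of $W$. They are linearly independent over $\F_p(z)$. So the $\F_p(z)$-span $\mathcal U$ of $U$ has dimension at least $w$. By bilinearity, $\mathcal U$ is totally isotropic for all $\widetilde{\bm A}_j$.

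The module $\mathcal U\cap\F_p[z]^m$ has rank $\dim\mathcal U$. The quotient of $\F_p[z]^m$ by this module is torsion-free, so the module is a direct summand. Its reduction modulo $\pi$ is therefore a subspace of $\F_q^m$ of dimension $\dim\mathcal U$, and this subspace is totally isotropic for all $\bm A_j$. Hence $w\leq2k-1$. Together with~\eqref{eq:uw}, this proves~\eqref{eq:descent}. \qed

\end{document}
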